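\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
{
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rep}{\operatorname{Rep}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\spacing{1.2}
\noindent{\Large\bf The equivariant $g$-polynomial of a polytope\\ is submultiplicative}\\

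{\small
\begin{quote}
\noindent {\em Abstract.}
We determine which of the strong equivariant log concavity inequalities of Gedeon, Proudfoot, and Young
hold for the toric $g$-polynomial of every convex polytope with a group of symmetries.
They are exactly the inequalities $C_i\otimes C_j\supseteq C_{i+j}$.
We deduce nonlinear inequalities in the direction of Stanley's M-sequence conjecture,
including a bound for $g_{jk}$ in terms of $j$ and $g_k$ alone.
For matroids, we show that all of the other inequalities fail, and we prove these ones in the uniform case.
\end{quote} }

\section{Introduction}
To a matroid with an action of a finite group $W$, Gedeon, Proudfoot, and Young \cite{GPY} attach an equivariant
Kazhdan-Lusztig polynomial $\sum_i C_it^i$, and they make two conjectures about it.
The first, that each $C_i$ is an honest representation of $W$, is now a theorem \cite{BHMPW}.
The second, in its strong form \cite[Conjecture 5.3 and Remark 5.8]{GPY}, predicts that
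\begin{equation}\label{slc}
C_i\otimes C_j - C_{i-k}\otimes C_{j+k}\in\Rep(W)\qquad\text{whenever $1\leq k\leq i\leq j$.}
\end{equation}
Cheng and Liu \cite{CL} disproved this, already for the trivial group.
One would like to know which nonlinear constraints, if any, remain.

The same question has a longer history for a parallel family of Kazhdan-Lusztig-Stanley polynomials,
the toric $g$-polynomials of convex polytopes \cite{St87}. Their coefficients $g_i$ are nonnegative by Karu's theorem \cite{Ka}.
Stanley conjectured that they form an M-sequence, that is, the Hilbert function of a graded commutative algebra generated in degree one.
This is true for simplicial polytopes. In general it is open (see \cite{GG} for a recent account), and the obstacle is
that intersection cohomology has no natural ring structure. Braden's survey \cite[Theorems 1.3 and 1.4]{Br} records two
consequences of the conjecture that are known for all polytopes: Bayer's upper bound for $g_j$ in terms of $g_1$ \cite{Bay},
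and Kalai's theorem that $g_k=0$ implies $g_{k+1}=0$.

Our goal is to settle the status of every inequality \eqref{slc} for polytopes.
The coefficients $C_i$ of the equivariant $g$-polynomial are defined in Section \ref{sec:def}; they satisfy $\dim C_i=g_i$.

\begin{theorem}\label{intro}
Let $P$ be a convex polytope, and let $W$ be a finite group of affine symmetries of $P$. For all $i,j,k\geq 0$,
$$C_i\otimes C_j - C_{i+j}\in\Rep(W)\qquad\text{and}\qquad \Sym^j C_k - C_{jk}\in\Rep(W).$$
Furthermore, for fixed $1\leq k\leq i\leq j$, the inequality \eqref{slc} holds for all $P$ and $W$ if and only if $k=i$.
\end{theorem}

No rationality or simpliciality is assumed. We draw attention to three features of the result.

\begin{itemize}
\item {\bf Bounds that ignore the vertices:} The theorem gives $g_{jk}\leq\binom{g_k+j-1}{j}$, regardless of the dimension of $P$
and of its number of vertices. The exponent of $g_k$ is the one that Stanley's conjecture predicts, and it cannot be lowered.
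For the toric $h$-vector we obtain $h_m\leq\binom{h_k+j-1}{j}$ for every $m\leq jk$ (Corollary \ref{numbers}).
To our knowledge, these bounds, and the inequality $g_{i+j}\leq g_ig_j$ for $i,j\geq 2$, are new.
\item {\bf One source for the known cases:} Bayer's bound is the second statement with $k=1$, and Kalai's theorem follows from
the first with $i=1$. Both thereby acquire equivariant refinements.
\item {\bf A substitute for the ring structure:} We put commutative products on the intersection cohomology of an arbitrary fan,
and we show that they are surjective in every multidegree (Theorem \ref{main}). For an algebra generated in degree one this would follow from
associativity. Here it comes from a family of coproducts.
\end{itemize}

We should be clear about what is not proved. Our products are not claimed to be associative, and we do not obtain
Macaulay's inequality between $g_k$ and $g_{k+1}$, so Stanley's conjecture remains open.
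For matroids, we show that the cases $k=i$ of \eqref{slc} are again the only possible survivors,
but we prove them only for uniform matroids.

Here is an outline. Section \ref{sec:def} recalls the combinatorial intersection cohomology of \cite{BBFK,BrLu}
and uses it to define the equivariant $g$-polynomial. Section \ref{sec:sub} contains the statement and proof of Theorem \ref{main}.
Two of the ingredients are standard: the intersection cohomology sheaf splits off from any flabby locally free sheaf that agrees with it on the zero cone,
and it has only scalar endomorphisms. We apply them to a sheaf of polynomial rings modeled on Cox's quotient presentation
of a toric variety \cite{Cox}. The new step is to insert a coproduct that depends on parameters, and then to compare coefficients.
Section \ref{sec:uniform} treats uniform matroids, and Section \ref{sec:elc} disposes of the cases $k<i$.

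\section{Definition}\label{sec:def}
Let $\Sigma$ be a fan in a finite dimensional real vector space $V$. By this we mean a finite nonempty collection of pointed polyhedral cones,
closed under taking faces, any two of which meet in a face of both. Let $W$ be a finite group that acts linearly on $V$ and permutes the cones.
We call $W\curvearrowright\Sigma$ an {\bf equivariant fan}. We write $o$ for the zero cone and $\partial\sigma$ for the fan of proper faces of a cone $\sigma$.

Let $A:=\Sym V^*$, graded with $V^*$ in degree one, and let $\m\subset A$ be the ideal generated by $V^*$.
For a graded $A$-module $N$, put $\overline{N}:=N/\m N$.
For each cone $\sigma$, let $A_\sigma$ be the quotient of $A$ consisting of polynomial functions on the span of $\sigma$.

\subsection{Sheaves on fans}
A {\bf sheaf} $\cF$ on $\Sigma$ consists of a graded $A_\sigma$-module $\cF(\sigma)$ for each cone $\sigma$, along with compatible
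$A$-linear restriction maps $\cF(\sigma)\to\cF(\tau)$ for the faces $\tau$ of $\sigma$. All maps preserve degree.
If $\Sigma'$ is a subfan, then $\cF(\Sigma')$ denotes the module of compatible families $(a_\sigma)_{\sigma\in\Sigma'}$.
We say that $\cF$ is {\bf locally free} if each $\cF(\sigma)$ is free over $A_\sigma$, and {\bf flabby} if each map
$\cF(\sigma)\to\cF(\partial\sigma)$ is onto.
Every sheaf that we use will have $\cF(o)=\R$ in degree zero, and we call a morphism {\bf normalized} if it is the identity at $o$.

The {\bf intersection cohomology sheaf} $\cL$ is built one cone at a time. We set $\cL(o):=\R$, and for $\sigma\neq o$ we
take $\cL(\sigma)$ to be a minimal free $A_\sigma$-module mapping onto $\cL(\partial\sigma)$. Thus $\cL$ is locally free and flabby.
We need the following facts, which are due to Barthel, Brasselet, Fieseler, and Kaup \cite{BBFK}, Bressler and Lunts \cite{BrLu}, and Karu \cite{Ka}.
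See \cite[Section 2.5]{Br} for these formulations.

\begin{theorem}\label{karu}
Let $\sigma\neq o$ be a cone.
\begin{enumerate}
\item The module $\cL(\sigma)$ is generated in degrees less than $\frac12\dim\sigma$, and the map $\cL(\sigma)\to\cL(\partial\sigma)$
is injective in those degrees.
\item If $\sigma$ is the cone over a polytope $P$, then $\dim\overline{\cL(\sigma)}_i=g_i(P)$.
\end{enumerate}
\end{theorem}

The next two lemmas are well known. We include the proofs because they are short and everything rests on them.

\begin{lemma}\label{rigid}
The only normalized endomorphism of $\cL$ is the identity.
\end{lemma}

\begin{proof}
Let $\varphi$ be a normalized endomorphism, and let $\sigma\neq o$. By induction on dimension, $\varphi$ is the identity on $\cL(\partial\sigma)$.
If $a\in\cL(\sigma)$ has degree less than $\frac12\dim\sigma$, then $\varphi(a)-a$ restricts to zero on $\partial\sigma$, so it vanishes by
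Theorem \ref{karu}(1). Such elements generate $\cL(\sigma)$.
\end{proof}

An {\bf equivariant structure} on $\cF$ is a collection of maps $w:\cF(\sigma)\to\cF(w\sigma)$ for $w\in W$ that obey the group law,
commute with restriction, intertwine the module structures via the action of $W$ on $A$, and are the identity at $o$.

\begin{lemma}\label{lift}
If $\cF$ is locally free and $\cG$ is flabby, then there is a normalized morphism $\cF\to\cG$.
If both sheaves have equivariant structures, the morphism may be chosen to commute with $W$.
\end{lemma}

\begin{proof}
Suppose that the morphism has been defined on $\partial\sigma$. Since $\cF(\sigma)$ is free, the composition
$\cF(\sigma)\to\cF(\partial\sigma)\to\cG(\partial\sigma)$ lifts through the surjection $\cG(\sigma)\to\cG(\partial\sigma)$.
This proves the first statement. For the second, average over $W$.
\end{proof}

\subsection{The equivariant \texorpdfstring{$g$}{g}-polynomial}
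By Lemmas \ref{rigid} and \ref{lift}, any two sheaves produced by the construction of $\cL$ are related by a unique normalized isomorphism.
Applying this to $\cL$ and its translates by elements of $W$, we obtain a unique equivariant structure on $\cL$. We put
$$C^W_{\Sigma,i}:=\overline{\cL(\Sigma)}_i\in\Rep(W).$$

Now let $P$ be a polytope with a finite group $W$ of affine symmetries. Let $\sigma$ be the cone over $P\times\{1\}$, and let $\Sigma_P$ be the fan of all faces of $\sigma$,
so that $\cL(\Sigma_P)=\cL(\sigma)$. The {\bf equivariant $g$-polynomial} of $P$ is
$$g^W_P(t):=\sum_{i\geq 0} C^W_{\Sigma_P,i}\,t^i.$$
Its constant term is the trivial representation, and by Theorem \ref{karu}(2) its graded dimension is the toric $g$-polynomial.

\begin{remark}
For a rational polytope, $C^W_{\Sigma_P,i}$ is the intersection cohomology in degree $2i$ of the affine toric variety of $\sigma$.
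This is the counterpart of the description of the coefficients for a realizable matroid in terms of its reciprocal plane \cite[Corollary 2.12]{GPY}.
A general framework for equivariant Kazhdan-Lusztig-Stanley polynomials is given in \cite{Pr}.
\end{remark}

\section{Submultiplicativity}\label{sec:sub}
Fix an equivariant fan $W\curvearrowright\Sigma$, and abbreviate $C_i:=C^W_{\Sigma,i}$ and $C:=\bigoplus_i C_i$.
This section is devoted to the following statement.

\begin{theorem}\label{main}
For each $n\geq 1$, there is a graded $W$-equivariant map $\mu_n:C^{\otimes n}\to C$ that is symmetric in its $n$ arguments and has the following property.
For all $i_1,\ldots,i_n\geq 0$, its restriction
$$\mu_n:C_{i_1}\otimes\cdots\otimes C_{i_n}\longrightarrow C_{i_1+\cdots+i_n}$$
is surjective.
\end{theorem}

Since representations of $W$ are semisimple, this has an immediate consequence.

\begin{corollary}\label{reps}
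For all $i,j,k\geq 0$, the representation $C_i\otimes C_j$ contains $C_{i+j}$, and $\Sym^jC_k$ contains $C_{jk}$.
\end{corollary}

\begin{remark}
The fan need not be complete or projective. Taking $\Sigma=\Sigma_P$ gives the first part of Theorem \ref{intro}.
Taking $\Sigma$ to be complete and rational gives the same conclusion for the intersection cohomology of any complete toric variety.
\end{remark}

\begin{remark}
In the neighboring setting of hypertoric varieties, Braden and Proudfoot \cite{BP} construct an honest ring structure on intersection cohomology.
Theorem \ref{main} asks for less, and in exchange it applies to every fan.
\end{remark}

\subsection{Translating to polynomial rings}
Choose a $W$-invariant inner product on $V$, and for each ray $\rho\in\Sigma$ let $v_\rho$ be its unit vector.
Let $S$ be the polynomial ring with a variable $x_\rho$ of degree one for each ray.
The group $W$ permutes the variables, and $S$ is an $A$-algebra via the equivariant map
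$$\theta\longmapsto\sum_\rho\theta(v_\rho)\,x_\rho\qquad(\theta\in V^*).$$
For each cone $\sigma$, let
$$\cP(\sigma):=S\big/\big\langle x_\rho\mid\rho\not\subset\sigma\big\rangle.$$
A linear form that vanishes on $\sigma$ maps to zero in $\cP(\sigma)$, so $\cP(\sigma)$ is an $A_\sigma$-algebra.
With the evident quotient maps, these rings form an equivariant sheaf $\cP$ of commutative algebras with $\cP(o)=\R$.

\begin{lemma}\label{pure}
The map $S\to\cP(\Sigma')$ is surjective for every subfan $\Sigma'$. The sheaf $\cP$ is flabby and locally free.
\end{lemma}

\begin{proof}
Let $(f_\sigma)\in\cP(\Sigma')$, and fix a monomial. The cones of $\Sigma'$ that contain all of the rays appearing in this monomial
are closed under intersection. Hence the monomial has the same coefficient in $f_\sigma$ for every such cone $\sigma$.
Give it this coefficient, or zero if there is no such cone. The resulting polynomial restricts to $f_\sigma$ for every $\sigma\in\Sigma'$.
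This proves the first statement, and flabbiness is the case $\Sigma'=\partial\sigma$.

The vectors $v_\rho$ with $\rho\subset\sigma$ span the span of $\sigma$. Thus the linear part of $A_\sigma$ injects into the linear part of $\cP(\sigma)$,
and $\cP(\sigma)$ is a polynomial ring over $A_\sigma$. In particular, it is free.
\end{proof}

By Lemmas \ref{lift} and \ref{pure}, we may choose normalized equivariant morphisms
$$\iota:\cL\to\cP\qquad\text{and}\qquad\pi:\cP\to\cL.$$
We write $p:S\to\cL(\Sigma)$ for the composition of $S\to\cP(\Sigma)$ with $\pi$. It is a map of graded $A$-modules.

\subsection{Products and coproducts}
Fix $n\geq 1$. For an $A$-module $N$, let $N^{[n]}:=N\otimes_A\cdots\otimes_A N$ with $n$ factors. For a sheaf, we apply this operation on each cone.
Define
$$\mu_n(a_1\otimes\cdots\otimes a_n):=\pi\big(\iota(a_1)\cdots\iota(a_n)\big).$$
This formula gives a normalized morphism $\cL^{[n]}\to\cL$. It also gives a map $\cL(\Sigma)^{[n]}\to\cL(\Sigma)$, which is compatible with restriction to each cone.
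Reducing the latter modulo $\m$, we get a map $\mu_n:C^{\otimes n}\to C$. It is graded, symmetric, and equivariant.

For $s\in S$, write $s^{(b)}\in S^{[n]}$ for the tensor with $s$ in position $b$ and $1$ elsewhere.
Given $\la=(\la_1,\ldots,\la_n)\in\R^n$, define a homomorphism of $\R$-algebras
$$\Delta_\la:S\to S^{[n]},\qquad x_\rho\longmapsto\la_1x_\rho^{(1)}+\cdots+\la_nx_\rho^{(n)}.$$

\begin{lemma}\label{coproduct}
If $\la_1+\cdots+\la_n=1$, then $\Delta_\la$ is $A$-linear, and it descends to a normalized morphism of sheaves $\Delta_\la:\cP\to\cP^{[n]}$.
\end{lemma}

\begin{proof}
Let $\theta\in V^*$. Its image in $S$ is a linear form, so $\Delta_\la(\theta)=\sum_b\la_b\theta^{(b)}$.
The tensor product is taken over $A$, so each $\theta^{(b)}$ is equal to $\theta\cdot 1$, and $\Delta_\la(\theta)=\theta\cdot 1$.
Thus $\Delta_\la$ is a homomorphism of $A$-algebras. If $\rho\not\subset\sigma$, then $\Delta_\la(x_\rho)$ maps to zero in $\cP(\sigma)^{[n]}$.
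Hence $\Delta_\la$ descends to each $\cP(\sigma)$, and the resulting maps commute with restriction.
\end{proof}

There may be no corresponding coproduct on $\cP(\Sigma)$, which is why we keep the ring $S$ in the next lemma.

\begin{lemma}\label{key}
Let $a\in\cL(\Sigma)$, and let $f\in S$ be a lift of $\iota(a)\in\cP(\Sigma)$. If $\la_1+\cdots+\la_n=1$, then
$$\mu_n\circ p^{[n]}\circ\Delta_\la(f)=a.$$
\end{lemma}

\begin{proof}
By Lemma \ref{coproduct}, the composition
$$\cL\xrightarrow{\;\iota\;}\cP\xrightarrow{\;\Delta_\la\;}\cP^{[n]}\xrightarrow{\;\pi^{[n]}\;}\cL^{[n]}\xrightarrow{\;\mu_n\;}\cL$$
is a normalized endomorphism $\varphi_\la$ of $\cL$. Lemma \ref{rigid} says that it is the identity.
The restriction of $\mu_n\circ p^{[n]}\circ\Delta_\la(f)$ to a cone $\sigma$ is $\varphi_\la(a_\sigma)=a_\sigma$.
An element of $\cL(\Sigma)$ is determined by its restrictions to the cones, so we are done.
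\end{proof}

\subsection{Proving the theorem}
We can now prove Theorem \ref{main}. Let $\bar a\in C_m$, and lift it to an element $a\in\cL(\Sigma)$ of degree $m$.
By Lemma \ref{pure}, there is a homogeneous polynomial $f\in S$ of degree $m$ that lifts $\iota(a)$.
In the tensor power $S^{\otimes n}$ over $\R$, expand
$$f\big(x^{(1)}+\cdots+x^{(n)}\big)=\sum_{\bi}f_{\bi},\qquad f_\bi\in S_{i_1}\otimes\cdots\otimes S_{i_n},$$
where $\bi=(i_1,\ldots,i_n)$ ranges over the $n$-tuples of nonnegative integers with sum $m$.
Then $\Delta_\la(f)$ is the image in $S^{[n]}$ of $\sum_\bi\la^\bi f_\bi$, where $\la^\bi:=\la_1^{i_1}\cdots\la_n^{i_n}$.

Let $\bar p:S\to C$ be the composition of $p$ with reduction modulo $\m$, and put
$$z_\bi:=\bar p^{\,\otimes n}(f_\bi)\in C_{i_1}\otimes\cdots\otimes C_{i_n}.$$
These tensors do not depend on $\la$. Reducing Lemma \ref{key} modulo $\m$, we find that
\begin{equation}\label{bernstein}
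\sum_\bi\la^\bi\,\mu_n(z_\bi)=(\la_1+\cdots+\la_n)^m\,\bar a
\end{equation}
whenever $\la_1+\cdots+\la_n=1$. Both sides are homogeneous polynomials of degree $m$ in $\la$.
They therefore agree whenever $\la_1+\cdots+\la_n\neq 0$, and hence identically.
Comparing coefficients of $\la^\bi$ in Equation \eqref{bernstein} gives
$$\mu_n(z_\bi)=\frac{m!}{i_1!\cdots i_n!}\;\bar a.$$
Thus $\bar a$ lies in the image of $C_{i_1}\otimes\cdots\otimes C_{i_n}$ for every $\bi$, which proves Theorem \ref{main}.\qed

\subsection{Numerical consequences}
Let $P$ be a polytope of dimension $d$. Recall that $g_i=0$ for $i>d/2$, and that the toric $h$-vector is given by
$h_k=h_{d-k}=g_0+\cdots+g_k$ for $k\leq d/2$.

\begin{corollary}\label{numbers}
The toric $g$-vector and $h$-vector of any convex $d$-polytope satisfy the following inequalities.
\begin{enumerate}
\item For all $i,j\geq 0$, we have $g_{i+j}\leq g_ig_j$.
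\item For all $j,k\geq 1$ and $r\geq 0$, we have $\displaystyle g_{jk+r}\leq g_r\binom{g_k+j-1}{j}$.
\item For all $j\geq 1$, $1\leq k\leq d/2$, and $0\leq m\leq\min(jk,d)$, we have $\displaystyle h_m\leq\binom{h_k+j-1}{j}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two statements are obtained by taking dimensions in Corollary \ref{reps} with $\Sigma=\Sigma_P$.
For the third, let $N:=C_0\oplus\cdots\oplus C_k$, which has dimension $h_k$.
Every integer between $0$ and $jk$ is a sum of $j$ integers between $0$ and $k$. By Theorem \ref{main}, the map $\mu_j$ therefore induces a surjection
$$\Sym^jN\longrightarrow C_0\oplus\cdots\oplus C_{jk}.$$
The target has dimension $g_0+\cdots+g_{jk}$, which is at least $h_m$.
\end{proof}

\begin{remark}
A cyclic $d$-polytope with $v$ vertices has $g_k=\binom{v-d+k-2}{k}$ for $k\leq d/2$. If $jk\leq d/2$ and $v$ tends to infinity, then
$g_{jk}/g_k^{\,j}$ tends to $(k!)^j/(jk)!$. So the case $r=0$ of part 2 is sharp up to a factor that depends only on $j$ and $k$.
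Part 3 is a form of Macaulay's growth bound for the $h$-vector, with the exponent $m/k$ rounded up to an integer.
\end{remark}

\begin{remark}
Every $m\geq k(k-1)$ is a nonnegative integer combination of $k$ and $k+1$. By part 1, all of the corresponding numbers $g_m$ are bounded
in terms of $m$, $g_k$, and $g_{k+1}$. We do not obtain a bound for $g_{k+1}$ in terms of $g_k$ alone when $k\geq 2$.
\end{remark}

\section{Uniform matroids}\label{sec:uniform}
We now return to the setting of \cite{GPY}. Write $C_{m,d,i}$ for the coefficient of $t^i$ in the equivariant Kazhdan-Lusztig polynomial
of the uniform matroid of rank $d$ on $n:=m+d$ elements, with its action of $S_n$. The constant term is trivial, and for $i>0$ we have \cite[Theorem 3.1]{GPY}
\begin{equation}\label{gpy}
C_{m,d,i}=\sum_{b=1}^{\min(m,d-2i)}V[n-2i-b+1,\,b+1,\,2^{i-1}],
\end{equation}
where $V[\la]$ is the irreducible representation indexed by the partition $\la$.

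\begin{proposition}\label{uniform}
For all $m,d,i,j$, we have $C_{m,d,i}\otimes C_{m,d,j}-C_{m,d,i+j}\in\Rep(S_n)$.
\end{proposition}

\begin{proof}
Call a triple of partitions $(\la,\nu,\kappa)$ of the same size {\bf good} if $V[\kappa]$ occurs in $V[\la]\otimes V[\nu]$.
The sum of two good triples, taken row by row, is good \cite{CHM}. Goodness is also preserved by transposing both $\la$ and $\kappa$.
It follows that we may combine two good triples in a second way, by adding the middle partitions and taking the union of the parts in each of the outer positions.

We may assume that $i,j>0$. Fix $b$ with $1\leq b\leq\min(m,d-2i-2j)$. The triples
$$\big([2j+2],\,[2^{j+1}],\,[2^{j+1}]\big)\qquad\text{and}\qquad\big([2^i],\,[2i],\,[2^i]\big)$$
are good, since each involves a trivial representation. Combining them in the second way shows that
$\big([2j+2,2^i],\,[2i+2,2^j],\,[2^{i+j+1}]\big)$ is good.
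Since $2b\leq n-2i-2j$, the pair $\alpha:=[n-2i-2j-b-1,\,b-1]$ is a partition. Adding the good triple $(\alpha,[\,|\alpha|\,],\alpha)$, we find that
$$V[n-2i-2j-b+1,\,b+1,\,2^{i+j-1}]\quad\text{occurs in}\quad V[n-2i-b+1,\,b+1,\,2^{i-1}]\otimes V[n-2j,\,2^j].$$
By Equation \eqref{gpy}, the two factors on the right occur in $C_{m,d,i}$ and $C_{m,d,j}$, respectively.
As $b$ varies, the representations on the left are the summands of $C_{m,d,i+j}$. They are pairwise nonisomorphic, so the proposition follows.
\end{proof}

\section{Equivariant log concavity}\label{sec:elc}
Because $C_0$ is trivial, the case $k=i$ of \eqref{slc} says exactly that $C_i\otimes C_j$ contains $C_{i+j}$.
This holds for polytopes by Corollary \ref{reps} and for uniform matroids by Proposition \ref{uniform}.
The next proposition rules out every other case, and thereby completes the proof of Theorem \ref{intro}.
The examples come from the constructions of Billera and Lee \cite{BL} and of Cheng and Liu \cite{CL}.

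\begin{proposition}\label{fail}
Suppose that $1\leq k<i\leq j$, and let $W$ be the trivial group.
Then \eqref{slc} fails for some simplicial polytope, and also for some binary matroid.
\end{proposition}

\begin{proof}
Put $a:=i-k$, so that $1\leq a<i\leq j$.
Consider the monomials in $x$ and $y$ of degree at most $a$, together with the powers $x^b$ for $b\leq j+k$.
This set is closed under division, so its degree sequence is an M-sequence. By \cite{BL}, it is the $g$-vector of a simplicial polytope.
That polytope has $g_ig_j=1$ and $g_ag_{j+k}=a+1$.

For matroids we use \cite[Theorem 1.1]{CL}, which over $\F_2$ implies the following. Let $D$ be a set of nonzero vectors in $\F_2^r$, and let $M$ be the matroid of the
remaining nonzero vectors, which we assume to span. Suppose that
$$2(\dim B-\dim U)<r-\dim U$$
for all subspaces $U\subsetneq B$ with $B\smallsetminus U\subset D$. Then the coefficient $c_b$ of $t^b$ in the Kazhdan-Lusztig polynomial of $M$
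is the number of $b$-dimensional subspaces contained in $D\cup\{0\}$.

Take linearly independent subspaces $B_0,B_1,\ldots,B_s$, where $B_0$ has dimension $j+k$ and the others have dimension $a$.
Let $D$ be the set of nonzero vectors in their union, let $N$ be the dimension of their sum, and take $r>2N$.
The vectors outside of this sum span $\F_2^r$. If $U\subsetneq B$ and $B\smallsetminus U\subset D$, then $B$ is spanned by elements of $D$.
Thus $\dim B\leq N$, and the hypothesis holds.
By independence, a subspace contained in $D\cup\{0\}$ lies in a single one of $B_0,\ldots,B_s$.
It follows that $c_a\geq s$ and $c_{j+k}=1$, while $c_i$ and $c_j$ do not depend on $s$. For large $s$, we have $c_ic_j<c_ac_{j+k}$.
\end{proof}

In view of these results, we propose the following replacement for \cite[Conjecture 5.3(2)]{GPY}.

\begin{conjecture}\label{conj}
For every matroid with an action of a finite group $W$, the coefficients of the equivariant Kazhdan-Lusztig polynomial satisfy
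$C_i\otimes C_j-C_{i+j}\in\Rep(W)$ for all $i,j\geq 0$.
\end{conjecture}

\begin{remark}
The proof of Theorem \ref{main} does not carry over as it stands. The intersection cohomology of a matroid is a module over the graded M\"obius algebra
\cite{BHMPW} rather than a free module over a polynomial ring, and we do not know of an object that can play the part of the sheaf $\cP$.
\end{remark}

\end{document}
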